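\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\GSpin}{\operatorname{GSpin}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Cc}{C_c^\infty}

\title{A formula for the formal degrees of $p$-adic spin groups}
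\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\bigskip

Let $F$ be a $p$-adic field and $H$ a quasi-split general spin group over $F$, of odd or even dimension. We prove the conjecture of Hiraga, Ichino and Ikeda for every discrete series representation of $H$: its formal degree is the absolute value of the adjoint $\gamma$-factor at $0$, divided by the order of the centralizer of the parameter. There is no restriction on $p$. The method is to transfer the Dirac measure of $H$ to twisted $\GL_{2n}\times\GL_1$ and to evaluate the resulting orbital integral spectrally in two ways. We also show that the stable character of a discrete $L$-packet of $H$ is the sum of its members with equal coefficients.

\section{Introduction}

Throughout, $F$ is a finite extension of $\Q_p$ with ring of integers $\mathfrak o$, uniformizer $\varpi$ and residue field of order $q$. We fix a nontrivial additive character $\psi$ of $F$, which we omit from the notation for $\gamma$-factors. An algebraic group over $F$ and its group of $F$-points are denoted by the same letter.

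Hiraga, Ichino and Ikeda \cite{HII} conjectured a formula for the formal degree $d(\sigma)$ of a discrete series representation $\sigma$ of a reductive group in terms of its Langlands parameter $\phi$. For $H=\GSpin_m$ it reads
\[
d(\sigma)=\frac{|\gamma(0,\Ad\phi)|}{|S_\phi|}.
\]
The conjecture is known for general linear groups \cite{HII}, odd special orthogonal groups \cite{ILM}, unitary groups \cite{BP21}, and symplectic and even special orthogonal groups \cite{BP25}. Takanashi \cite{Ta} has derived it for $G_2$ from the character identities for triality. For spin groups these results give the representations which, up to a twist, come from $\SO_m$. They do not reach the representations that are nontrivial on the kernel of $\Spin_m\to\SO_m$. For these, the results we know of concern small rank \cite{GI} or particular families, such as constituents of principal series \cite{Ri} and tame non-singular supercuspidal representations \cite{Sc,Oh}.

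We prove the formula in Theorem \ref{thm:main} for all quasi-split $\GSpin_m$, with the parameters constructed by M\oe glin \cite{Mo}. Corollary \ref{cor:spin} deduces the formal degrees for $\Spin_m$. We do not treat forms that are not quasi-split.

The starting point is an idea of Cohen \cite{Co}, who considered $\SO_{2n+1}$ and twisted $\GL_{2n}$. Homogeneity forces the endoscopic transfer of the Dirac measure to be a twisted orbital integral, up to an unspecified constant. Transferring the Plancherel formula then expands this orbital integral in twisted characters. We carry this out for $H$ in Propositions \ref{prop:dirac} and \ref{prop:planch}. The constant does not depend on the central character, so it can be read off from the Steinberg representation.

In Proposition \ref{prop:residue} we compute the discrete coefficients of the same expansion by means of intertwining operators. The link between their residues and twisted orbital integrals is due to Shahidi \cite{Sh92}, and was applied to formal degrees in \cite[\S8]{HII}. Combining it with the Plancherel formula of $\GL_N$, in order to reach all discrete parameters, is the method of Beuzart-Plessis \cite{BP25}. His paper is the closest earlier work, and the unipotent orbits that occur below for even $m$ already occur there. We only need the expansion near an isolated point of the spectrum, which makes the analysis short.

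The two computations give the conjectured formula multiplied by $|a_\sigma|$, where $a_\sigma$ is the coefficient of $\sigma$ in the stable character of its packet. For classical groups $|a_\sigma|=1$ is part of Arthur's theorem \cite{Ar13}, which does not cover spin groups. We prove it in Proposition \ref{prop:coeff} by an orthogonality and integrality argument modelled on \cite[Chapter 6]{Ar13}, with a globalization in the manner of Chenevier and Clozel \cite{CC}. For the inputs that were left pending in \cite{Ar13} and \cite{MW}, see \cite{AGIKMS} and \cite{HD}.

\section{Spin groups and twisted $\GL_N\times\GL_1$}

\subsection{The group $H$}

Let $W$ be a quadratic space over $F$ of dimension $m\ge3$ with $\SO(W)$ quasi-split, and let $H=\GSpin(W)$. Put $n=\lfloor m/2\rfloor$ and $N=2n$. If $m$ is even, $\alpha$ denotes the quadratic character attached to the discriminant of $W$. If $m$ is odd, $\alpha=1$. There is an exact sequence of groups of $F$-points
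\[
1\to Z\to H\to\SO(W)\to1,\qquad Z=F^\times,
\]
and the spinor norm $\nu:H\to F^\times$ is the squaring map on $Z$. Let $c$ be the identity of $H$ if $m$ is odd, and conjugation by an anisotropic vector of $W$ in the Clifford algebra if $m$ is even.

The letter $\chi$ always denotes a unitary character of $Z$. We write $\Pi_2(H,\chi)$ for the set of discrete series representations on which $Z$ acts by $\chi$, and $\Theta_\sigma$ for the character of $\sigma$. We write $\Cc(H,\chi)$ for the space of smooth functions that transform under $Z$ by $\chi^{-1}$ and have compact support modulo $Z$.

\begin{lemma}\label{lem:sign}
\begin{enumerate}
\item If $\chi(-1)=1$, then $\chi=\mu^2$ for some character $\mu$, and twisting by $\mu\circ\nu$ identifies the discrete series of $\SO(W)$ with $\Pi_2(H,\chi)$.
\item Suppose that $\chi(-1)=-1$ and that $m$ is even. Let $z_W\in H$ lift $-1\in\SO(W)$, and let $\sigma$ be an irreducible representation on which $Z$ acts by $\chi$. Then $z_W$ acts on $\sigma$ and $\sigma^c$ by opposite scalars. In particular $\sigma\not\simeq\sigma^c$.
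\end{enumerate}
\end{lemma}
\begin{proof}
A character trivial on $-1$ factors through $x\mapsto x^2$, and characters of $F^{\times2}$ extend to $F^\times$. This gives (1). Up to $Z$, the central element $z_W$ is the product of the vectors of an orthogonal basis. It anticommutes with $W$, so $c(z_W)=-z_W$. This gives (2).
\end{proof}

\subsection{The automorphism $\theta$}\label{sub:theta}

Let $M=\GL_N\times\GL_1$, and identify the second factor with $Z$. With $J$ the antidiagonal matrix with entries $1,-1,\dots,1,-1$, put
\[
\theta(g,z)=(J\,{}^tg^{-1}J^{-1},\,z\det g),\qquad \tM=M\theta .
\]
The quotient $\tM/Z$ is the space of nondegenerate bilinear forms on $F^N$. The element $\theta\in\tM$ lies above an alternating form, and its centralizer in $M$ is $\Sp_N\times Z$.

The group $H$ is an elliptic endoscopic group of $\tM$ (see \cite{KS,Mo,GT}). Dividing by $Z$ gives the pair formed by $\SO(W)$ and twisted $\GL_N$. We pull back transfer factors and measures from this pair, where we normalize them as in \cite{Ar13}. Every $f\in\Cc(\tM,\chi)$ has a transfer $f^H\in\Cc(H,\chi)$, which we take to be $c$-invariant. Transfer commutes with translation by $Z$. It also matches multiplication by the function $(g,z)\theta\mapsto\mu(z^2\det g)$ with multiplication by $\mu\circ\nu$.

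For a nilpotent $\Sp_N$-orbit $\Orb$ in $\mathfrak{sp}_N$, let $J_\Orb$ be the orbital integral on $\tM$ at $\exp(X)\theta$, where $X\in\Orb$. Let $\mathcal N$ be the set of nilpotent orbits of dimension $\dim\Sp_N-\dim\SO_m$.

If $m$ is odd, $\mathcal N$ consists of the zero orbit. If $m$ is even, this dimension is $N$, and $\mathcal N$ consists of the orbits of elements of rank one. These are indexed by $F^\times/F^{\times2}$ and are permuted transitively by the symplectic similitudes. A similitude of ratio $t$ conjugates $\theta$ to $z_t\theta$, where
\[
z_t=(t\cdot1_N,\,t^{-n}).
\]
Thus, for suitable measures, the distributions $J_\Orb$ with $\Orb\in\mathcal N$ are the translates of any one of them by the central elements $z_t$.

\subsection{Parameters and $\theta$-stable representations}

Let $\Phi_2(H,\chi)$ be the set of isomorphism classes of $N$-dimensional representations
\[
\phi=\phi_1\oplus\dots\oplus\phi_r
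\]
of $W_F\times\SL_2(\C)$, bounded on the Weil group $W_F$, with the following properties. The $\phi_i$ are irreducible and pairwise distinct. Each has a nondegenerate bilinear form with multiplier $\chi$, alternating if $m$ is odd and symmetric if $m$ is even. Finally $\det\phi=\chi^n\alpha$. These are the discrete parameters of $H$ with multiplier $\chi$, taken up to $c$.

Put $N_i=\dim\phi_i$. Since $(\det\phi_i)^2=\chi^{N_i}$, all the $N_i$ are even when $\chi(-1)=-1$. Put $e(\phi)=2$ if $m$ and all the $N_i$ are even, and $e(\phi)=1$ otherwise. Let $S_\phi$ be the centralizer of $\phi$ in the dual group of $H/Z$, which is $\Sp_N(\C)$ or $\SO_N(\C)$. Then
\begin{equation}\label{eq:S}
\frac{e(\phi)}{|S_\phi|}=\begin{cases}2^{-r}&\text{if $m$ is odd,}\\ 2^{1-r}&\text{if $m$ is even.}\end{cases}
\end{equation}
We have $\phi\otimes\phi^\vee=\Ad\phi\oplus R\phi$, where
\[
(\Ad\phi,R\phi)=\begin{cases}(\Sym^2\phi\otimes\chi^{-1},\ \Lambda^2\phi\otimes\chi^{-1})&\text{if $m$ is odd,}\\ (\Lambda^2\phi\otimes\chi^{-1},\ \Sym^2\phi\otimes\chi^{-1})&\text{if $m$ is even.}\end{cases}
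\]
The trivial representation occurs $r$ times in $R\phi$ and does not occur in $\Ad\phi$. So $\gamma(s,R\phi)$ has a zero of order $r$ at $s=0$, while $\gamma(0,\Ad\phi)$ is finite and nonzero.

Let $\tau_i$ be the discrete series representation of $\GL_{N_i}$ with parameter $\phi_i$, and put
\[
\pi_\phi=(\tau_1\times\dots\times\tau_r)\otimes\chi .
\]
This is an irreducible tempered $\theta$-stable representation of $M$, and $z_t$ acts on it by $\alpha(t)$. We choose a unitary extension $\tpi_\phi$ to $\tM$. It is unique up to a scalar of absolute value $1$.

\section{The problem of Hiraga, Ichino and Ikeda}

\subsection{Discrete packets}

We recall three results. The first defines the parameter of a discrete series representation of $H$. See also \cite{AMS} for an account of this classification.

\begin{thm}[M\oe glin \cite{Mo}]\label{thm:moeglin}
The set $\Pi_2(H,\chi)$ is the disjoint union of finite $c$-stable sets $\Pi(\phi)$, for $\phi\in\Phi_2(H,\chi)$, with the following properties.
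\begin{enumerate}
\item There is a stable $c$-invariant linear combination
\[
\Theta_\phi=\frac1{e(\phi)}\sum_{\sigma\in\Pi(\phi)}a_\sigma\Theta_\sigma,\qquad a_\sigma\in\C,
\]
such that $\Theta_\phi(f^H)=\Tr\tpi_\phi(f)$ for all $f\in\Cc(\tM,\chi)$.
\item The $\Theta_\phi$ span the space of stable $c$-invariant elliptic tempered virtual characters on which $Z$ acts by $\chi$.
\item If all the $N_i$ are even, $\Pi(\phi)$ consists of $2^{r-1}$ orbits under $c$.
\end{enumerate}
\end{thm}

This also holds when $m=2$ and $\alpha\ne1$, a case that occurs in Levi subgroups. The next statement is Arthur's theorem for $\SO(W)$, twisted by a character as in Lemma \ref{lem:sign}.

\begin{thm}[{\cite[Theorems 2.2.1, 2.2.4 and \S8.4]{Ar13}}]\label{thm:arthur}
If $\chi(-1)=1$, then $|a_\sigma|=1$, and each $c$-orbit in $\Pi(\phi)$ has $e(\phi)$ elements. The same character identity holds for discrete packets over $\R$.
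\end{thm}

By Lemma \ref{lem:sign}, the $c$-orbits have $e(\phi)$ elements for every $\chi$.

\begin{thm}[{\cite[I.4.12, I.4.17, IV.3]{MW}, \cite[\S7.3]{MW18}}]\label{thm:cusp}
\
\begin{enumerate}
\item At the level of orbital integrals, transfer identifies the cuspidal functions on $\tM$ with the direct sum, over the elliptic endoscopic data, of the stable cuspidal functions invariant under the automorphisms of the datum. The summands are orthogonal for the elliptic inner product. On each of them, transfer multiplies this product by a constant depending only on the datum. The dual statements hold for elliptic characters.
\item The twisted characters of distinct irreducible tempered $\theta$-stable representations of $M$ on which $Z$ acts by $\chi$ are orthogonal for the elliptic product. The squared norm of $\Tr\tpi_\phi$ is $2^r$ times a constant depending only on measures.
\end{enumerate}
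These statements also hold over $\R$, with functions finite under a maximal compact subgroup.
\end{thm}

In (2), the factor $2^r$ is $|\det(1-w)|$ for the twisted Weyl element $w=-1$ acting on $\R^r$. The $R$-groups of $M$ are trivial.

\subsection{The problem}

Give $H/Z$ the Haar measure attached to $\psi$ in \cite{HII} and its correction, and let $d(\sigma)$ be the corresponding formal degree. The group $S_\phi$ is abelian, so \cite[Conjecture 1.4]{HII} takes the following form.

\begin{conj}[Hiraga, Ichino, Ikeda]\label{conj}
For $\phi\in\Phi_2(H,\chi)$ and $\sigma\in\Pi(\phi)$, one has $d(\sigma)=|S_\phi|^{-1}|\gamma(0,\Ad\phi)|$.
\end{conj}

The only case for $H$ that we shall use is the Steinberg representation, for which the conjecture is verified for all groups in \cite[\S3.3]{HII}. It forms a packet by itself, with $\chi=1$ and $e(\phi)=1$. Its parameter has $r=1$ if $m$ is odd and $r=2$ if $m$ is even.

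From now on, a \emph{constant} may depend on $H$, $\psi$ and the measures, but not on $\chi$ or $\phi$.

\section{Homogeneity and transfer}

\subsection{Transfer of the Dirac measure}

\begin{prop}\label{prop:dirac}
There are constants $c_\Orb$ such that, for every $\chi$ and every $f\in\Cc(\tM,\chi)$,
\[
f^H(1)=\sum_{\Orb\in\mathcal N}c_\Orb J_\Orb(f).
\]
\end{prop}
\begin{proof}
It suffices to prove this for $f\in\Cc(\tM)$. Applying it to the $Z$-translates of $f$ and integrating against $\chi$ then gives the statement, with the same $c_\Orb$ for all $\chi$.

Fix an elliptic element $Y\in\mathfrak{so}(W)\subset\operatorname{Lie}H$ with $N$ distinct nonzero eigenvalues. Let $X_1,\dots,X_k$ represent the conjugacy classes in $\mathfrak{sp}_N$ whose eigenvalues are the halves of these. For small $t\in F^\times$, the classes of $\tM$ that match $\exp(t^2Y)$ are those of the elements $\exp(t^2X_j)\theta$. Indeed these elements match, and they exhaust their stable class because $H^1(F,\Sp_N\times Z)$ is trivial.

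Normalize orbital integrals by the square root of the Weyl discriminant, and remove the corresponding term from the transfer factor. Then
\begin{equation}\label{eq:match}
J_H^{\rm st}(\exp(t^2Y),f^H)=\sum_j\Delta_j\,J_{\tM}(\exp(t^2X_j)\theta,f).
\end{equation}
The factors $\Delta_j$ do not depend on $t$ when $t$ is small. Indeed, near $\theta$ the transfer factor descends to a transfer factor for Lie algebras \cite[3.9]{Wa08}, which in this normalization is invariant under dilation by squares \cite[Lemme 3.2.1]{Fe}.

Expand both sides in Shalika germs. On the right, first descend to the Lie algebra of $\Sp_N\times Z$ by \cite[2.4]{Wa08}. By homogeneity of the germs, the right side is, for small $t$,
\[
\sum_\Orb b_\Orb\,|t|^{\dim\Sp_N-n-\dim\Orb}\,J_\Orb(f),
\]
where $\Orb$ runs over all nilpotent orbits and the $b_\Orb$ do not depend on $f$. The left side is a similar sum, with exponents $\dim\SO_m-n-\dim\Orb'$ for the nilpotent orbits $\Orb'$ of $H$. Its term of exponent $\dim\SO_m-n$ is $b\,f^H(1)$. Here $b\ne0$, because the germ of the zero orbit is the same nonzero constant on all elliptic tori, when these are given volume $1$ modulo $Z$ \cite{Ro}. Comparing the coefficients of $|t|^{\dim\SO_m-n}$ in \eqref{eq:match} gives the result.
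\end{proof}

\subsection{Transfer of the Plancherel formula}

Call a tempered representation $(\rho_1\times\dots\times\rho_k)\otimes\chi$ of $M$, with the $\rho_i$ in the discrete series, \emph{degenerate} if $\rho_j\simeq\rho_i^\vee\otimes\chi$ for some $i\ne j$. No representation near $\pi_\phi$ in the tempered dual is degenerate.

Let $\mathcal C(\tM,\chi)$ be the Harish-Chandra Schwartz space, identified with that of $\GL_N$ through $g\mapsto(g,1)\theta$. The following is the analogue for $H$ of the main theorem of \cite{Co}. The use of the stability of the Dirac measure goes back to \cite[\S9]{Sh90}.

\begin{prop}\label{prop:planch}
There are numbers $D(\phi)$ such that
\begin{equation}\label{eq:D}
e(\phi)\,d(\sigma)=D(\phi)\,a_\sigma\qquad(\sigma\in\Pi(\phi)).
\end{equation}
For $f\in\Cc(\tM,\chi)$ one has
\begin{equation}\label{eq:planch}
f^H(1)=\sum_{\phi\in\Phi_2(H,\chi)}D(\phi)\Tr\tpi_\phi(f)+E(f),
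\end{equation}
where $E$ is an integral of twisted characters of degenerate tempered representations. The right side extends continuously to $\mathcal C(\tM,\chi)$, by the same formula.
\end{prop}
\begin{proof}
A Levi subgroup $L$ of $H$ is a product of general linear groups and a group $H_0=\GSpin(W_0)$. Let $p_L$ be the orthogonal projection of its space of elliptic tempered virtual characters onto the span of the characters $\Theta_\tau\otimes\Theta_{\phi_0}$. Here $\tau$ is a discrete series representation of the linear factors, and $\phi_0\in\Phi_2(H_0,\chi)$. If $H_0=Z$, take $p_L$ to be the identity. These projections commute with unramified twists and with Weyl groups, and each acts within finite packets.

Let $f'\in\Cc(H,\chi)$ be $c$-invariant. By the trace Paley--Wiener theorem, in the form used in \cite{Ar96}, there is $f''\in\Cc(H,\chi)$ such that
\[
(\Ind_L^H\Theta)(f'')=(\Ind_L^Hp_L\Theta)(f')
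\]
for all $L$ and all elliptic $\Theta$.

We claim that $f'$ and $f''$ agree on $\Ind_L^H\Theta$ when $\Theta$ is stable. This is clear if $H_0=Z$. If $\Theta$ is invariant under the automorphism $c$ of $H_0$, then $p_L\Theta=\Theta$ by Theorem \ref{thm:moeglin}(2). If it is anti-invariant, both values are zero. This proves the claim.

The characters induced from stable elliptic characters determine the stable orbital integrals \cite[Theorems 6.1 and 6.2]{Ar96}, and the Dirac measure is stable \cite{Ko}. So $f'(1)=f''(1)$. The Plancherel formula \cite{Wa03} for $f''$ now gives
\begin{equation}\label{eq:stableplanch}
f'(1)=\sum_L\int_{\Pi_2(L,\chi)}(\Ind_L^Hp_L\Theta_\sigma)(f')\,d\mu(\sigma),
\end{equation}
where $\mu$ gives mass $d(\sigma)$ to $\sigma\in\Pi_2(H,\chi)$.

Apply \eqref{eq:stableplanch} to sums of pseudo-coefficients over $c$-orbits. It shows that $\sum_{\sigma\in\Pi(\phi)}d(\sigma)\Theta_\sigma$ equals its image under $p_H$. It is therefore a multiple $D(\phi)\Theta_\phi$, which is \eqref{eq:D}.

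Now take $f'=f^H$. The term $L=H$ is the sum in \eqref{eq:planch}. For $L\ne H$, the character $p_L\Theta_\sigma$ is a multiple of some $\Theta_\tau\otimes\Theta_{\phi_0}$, with a coefficient that is unchanged by unramified twists of $\tau$. Transfer commutes with parabolic induction. So the integrand is a bounded multiple of the twisted character of a unitary extension of a degenerate representation, induced from $\tau$, $\pi_{\phi_0}$ and $\tau^\vee\otimes\chi$.

Finally, suppose that $f$ is bi-invariant under a fixed compact open subgroup. Only finitely many components of the sets $\Pi_2(L,\chi)$ contribute, and each has finite measure. On them the twisted traces are bounded by a continuous seminorm on $\mathcal C(\tM,\chi)$. This gives the continuity.
\end{proof}

\section{Orbital integrals and intertwining operators}

\subsection{A Siegel parabolic subgroup}

Let $X=F^N$. Let $W'$ be zero if $m$ is odd, and the line with quadratic form $x^2$ if $m$ is even. Consider the split group
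\[
G=\GSpin(X\oplus W'\oplus X^*).
\]
Let $P$ and $\overline P$ be the stabilizers of $X$ and $X^*$, with unipotent radicals $U$ and $\overline U$. We identify $P\cap\overline P$ with $M$ in such a way that an element $w\in G(\mathfrak o)$ exchanging $X$ and $X^*$ acts on it by $\theta$ (see \cite{As}). We then identify $Mw$ with $\tM$. For $x=(g,z)\in M$ we write $\det x=\det g$.

An element $\bar u\in\overline U$ is given by a linear map $\xi:X\to W'$ and a bilinear form $b:X\to X^*$ with symmetric part $-\xi\otimes\xi$. The form $b$ is the lower left block of the matrix of $\bar u$. On the open set $\overline U'$ where $b$ is invertible, there is a unique decomposition
\[
\bar u=u_1(\bar u)\,x(\bar u)\,w\,u_2(\bar u),\qquad u_i(\bar u)\in U,\quad x(\bar u)\in M .
\]
Comparing the last rows of blocks shows that $x(\bar u)w\in\tM$ lies above the form $b$, and that the upper right block of $u_2(\bar u)$ is $b^{-1}$. Also $|\det x(\bar u)|=|\det b|^{-1}$. The maps $\bar u\mapsto x(\bar u)w$ and $\bar u\mapsto u_2(\bar u)$ commute with conjugation by $M$, and the measure
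\[
d^\times\bar u=\delta_P(x(\bar u))^{1/2}\,d\bar u
\]
is invariant under it. Put
\[
B(f)=\int_{\overline U'}f(x(\bar u)w)\,d^\times\bar u .
\]

\begin{lemma}\label{lem:B}
The distribution $B$ is a positive multiple of a $Z$-translate of $J_\Orb$ for some $\Orb\in\mathcal N$. The integral converges absolutely on $\mathcal C(\tM,\chi)$ and defines a continuous linear form there.
\end{lemma}
\begin{proof}
If $W'=0$, then $\overline U'$ is the set of symplectic forms, which is one $M$-orbit. Its image is the class of an element of $Z\theta$.

If $W'$ is a line, write $b=\beta-\xi\otimes\xi$ with $\beta$ alternating. Since $N$ is even, $\det b=\det\beta$. The group $\Sp(\beta)$ is transitive on nonzero vectors, so the subset $\xi\ne0$ of $\overline U'$ is one $M$-orbit, of full measure. The form $b$ is the composite of $\beta$ with a transvection in $\Sp(\beta)$, and it determines $\xi$ up to sign. In both cases $d^\times\bar u$ pushes forward to an invariant measure on a class of the stated kind.

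For convergence, let $h$ be the characteristic function of a compact open subgroup of $U$. Put $a=(\varpi1_N,1)$ and
\[
h_T(u)=h(a^Tua^{-T})\qquad(T\ge1\text{ an integer}).
\]
Then $h_T\to1$ pointwise. Let $\Xi$ be the Harish-Chandra function of $\GL_N$, and consider
\[
I(T,s)=\int_{\overline U'}h_T(u_2(\bar u))\,\Xi(x(\bar u))\,|\det x(\bar u)|^s\,d^\times\bar u .
\]
This is a coefficient of the standard intertwining integral for a tempered principal series of $M$, as in \eqref{eq:Z} below. It converges for $s>0$ and is rational in $q^{-s}$ \cite[IV.1, IV.2]{Wa03}. Conjugating $\bar u$ by $a^T$ shows that it depends on $T$ only through a factor $q^{2NTs}$. Hence $I(T,s)\le Cq^{2NTs}s^{-k}$ for $0<s\le1$, for some $C$ and $k$.

Let $\|x\|$ be the largest absolute value of an entry of $g$ or $g^{-1}$, for $x=(g,z)$. If $\|x(\bar u)\|\le q^T$, the entries of $b^{-1}$ are at most $q^T$. They control all the entries of $u_2(\bar u)$, because $W'$ is anisotropic. Thus $h_{T+T_0}(u_2(\bar u))=1$ for a fixed $T_0$, and $|\det x(\bar u)|^{1/T}\ge q^{-N}$. Taking $s=1/T$ we obtain
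\[
\int_{\|x(\bar u)\|\le q^T}\Xi(x(\bar u))\,d^\times\bar u=O(T^k).
\]
So $\Xi(x)(1+\log\|x\|)^{-k-2}$ is integrable, which proves the lemma.
\end{proof}

\subsection{The orbital integral near a discrete parameter}

Fix $\phi\in\Phi_2(H,\chi)$. For $\lambda\in\C^r$ put
\[
\pi_\lambda=(\tau_1|\det|^{\lambda_1}\times\dots\times\tau_r|\det|^{\lambda_r})\otimes\chi ,
\]
realized on a space independent of $\lambda$, and let $\phi_\lambda$ be the parameter of its first factor. For $f\in\mathcal C(\tM,\chi)$ put $f_0(x)=f(xw)$.

We say that $f$ is \emph{localized at $\phi$} if $f_0$ acts by zero on every irreducible tempered representation other than the $\pi_{iy}$ with $y$ in a sufficiently small neighbourhood of $0$ in $\R^r$. The $\tau_i$ are distinct, so $y\mapsto\pi_{iy}$ is injective near $0$. By the Plancherel theorem \cite{Wa03}, there are therefore localized functions with $\Tr\tpi_\phi(f)\ne0$.

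\begin{prop}\label{prop:residue}
There is a constant $C>0$ with the following property. For every $\chi$ and $\phi\in\Phi_2(H,\chi)$, there is $\zeta\in\C$ with $|\zeta|=1$ such that
\[
B(f)=C\,\zeta\,2^{-r}\,|\gamma(0,\Ad\phi)|\,\Tr\tpi_\phi(f)
\]
for all $f$ localized at $\phi$.
\end{prop}
\begin{proof}
\emph{The leading term of the intertwining operator.} Let
\[
A(\lambda):\Ind_P^G\pi_\lambda\to\Ind_{\overline P}^G\pi_\lambda
\]
be the standard operator given by integration over $\overline U$. For imaginary $\lambda$, Shahidi's formula \cite[Corollary 3.6]{Sh90} gives
\begin{equation}\label{eq:j}
A(\lambda)^*A(\lambda)=C_1^2\,|\gamma(0,R\phi_\lambda)|^{-2}
\end{equation}
with a constant $C_1>0$. We use here that the twisted exterior and symmetric square factors of Shahidi agree with the Artin factors, at least up to a root of unity \cite{He,She}. Explicitly,
\[
\gamma(0,R\phi_\lambda)=\prod_i\gamma(2\lambda_i,R\phi_i)\prod_{i<j}\gamma(\lambda_i+\lambda_j,\phi_i\otimes\phi_j^\vee).
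\]
The operator $A(\lambda)$ is a product of operators of rank one, one for each factor, and each satisfies the analogue of \eqref{eq:j}. Those indexed by $i<j$ are therefore regular at $\lambda=0$, and the one indexed by $i$ has a simple pole at $\lambda_i=0$. So $A^\flat(\lambda)=\lambda_1\cdots\lambda_rA(\lambda)$ is holomorphic near $0$, and $A^\flat(0)$ is $\kappa$ times an isometry, where
\begin{equation}\label{eq:kappa}
\kappa=C_1\,2^{-r}\lim_{s\to0}\left|\frac{s^r}{\gamma(s,R\phi)}\right| .
\end{equation}

The stabilizer of $\tau_1\otimes\dots\otimes\tau_r\otimes\chi$ in the relative Weyl group of $G$ is the group $\{\pm1\}^r$ of sign changes. When $W'=0$ these do lie in the Weyl group, because the $N_i$ are even. The stabilizer is generated by reflections at which the rank one Plancherel function vanishes. So the $R$-group is trivial, and $\Ind_P^G\pi_0$ is irreducible \cite{Si}.

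The map sending $e$ to $g\mapsto\tpi_\phi(w)^{-1}e(wg)$ is another isometric intertwining operator from $\Ind_P^G\pi_0$ to $\Ind_{\overline P}^G\pi_0$. By Schur's lemma there is $\zeta$ with $|\zeta|=1$ such that
\begin{equation}\label{eq:schur}
(A^\flat(0)e)(1)=\kappa\,\bar\zeta\,\tpi_\phi(w)^{-1}e(w).
\end{equation}

\emph{An operator-valued integral.} Let $h$ be as in Lemma \ref{lem:B}. For a vector $v$, let $e_\lambda$ be the section supported in $PwU$ with
\[
e_\lambda(u_1xwu_2)=\delta_P(x)^{1/2}h(u_2)\pi_\lambda(x)v .
\]
Put $\mathcal Z(\lambda,h)v=(A(\lambda)e_\lambda)(1)$. When the $\lambda_i$ have the same positive real part,
\begin{equation}\label{eq:Z}
\mathcal Z(\lambda,h)=\int_{\overline U'}h(u_2(\bar u))\,\pi_\lambda(x(\bar u))\,d^\times\bar u .
\end{equation}
The function $\mathcal Z^\flat(\lambda)=\lambda_1\cdots\lambda_r\mathcal Z(\lambda,h)$ is holomorphic near $0$, and by \eqref{eq:schur}
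\[
\mathcal Z^\flat(0)=\kappa\,\bar\zeta\,\tpi_\phi(w)^{-1}.
\]
The central element $a^{-1}\theta(a)$ acts trivially on $\pi_0$, since $\pi_0$ is $\theta$-stable. Conjugating $\bar u$ by $a^T$ in \eqref{eq:Z} therefore gives
\begin{equation}\label{eq:scale}
\mathcal Z(\lambda,h_T)=e^{T\sum_jk_j\lambda_j}\mathcal Z(\lambda,h),\qquad k_j=2N_j\log q>0 .
\end{equation}

\emph{Passage to the limit.} Let $f$ be localized at $\phi$. The Plancherel formula for $\GL_N$ reads
\[
\overline{f_0(x)}=\int_{\R^r}\Tr\bigl(\pi_{iy}(x)\pi_{iy}(f_0)^*\bigr)\,\mu(y)\,dy ,
\]
where the integrand is restricted to the chosen neighbourhood of $0$. The density $\mu$ is smooth. The known Plancherel measure of $\GL_N$ (see \cite[\S3.1]{HII} and \cite[\S2.13]{BP21}) gives
\begin{equation}\label{eq:mu}
\mu(0)=C_2\,(2\pi)^{-r}\lim_{s\to0}\left|\frac{\gamma(s,\phi\otimes\phi^\vee)}{s^r}\right|
\end{equation}
with a constant $C_2>0$.

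For small $s>0$ put
\[
B(T,s)=\int_{\overline U'}h_T(u_2(\bar u))\,\overline{f_0(x(\bar u))}\,|\det x(\bar u)|^s\,d^\times\bar u .
\]
The function $|\det x(\bar u)|$ is bounded where $h_T(u_2(\bar u))\ne0$. By Lemma \ref{lem:B} and dominated convergence,
\[
\lim_{T\to\infty}\lim_{s\to0}B(T,s)=\overline{B(f)}.
\]
On the other hand, insert the Plancherel formula into $B(T,s)$. The double integral is dominated by a multiple of $I(T,s)$. So \eqref{eq:Z} and \eqref{eq:scale} give
\[
B(T,s)=\int_{\R^r}\Phi(y,s)\prod_{j=1}^r\frac{e^{Tk_j(iy_j+s)}}{iy_j+s}\,dy,
\]
where
\[
\Phi(y,s)=\mu(y)\Tr\bigl(\mathcal Z^\flat(iy_1+s,\dots,iy_r+s)\,\pi_{iy}(f_0)^*\bigr).
\]
The function $\Phi$ is smooth, including at $s=0$, and compactly supported in $y$. Put $\widehat\Phi(t,s)=\int\Phi(y,s)e^{-i\langle t,y\rangle}dy$. It decreases rapidly in $t$, uniformly for small $s$. From $(iy+s)^{-1}=\int_0^\infty e^{-(iy+s)t}dt$ we get
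\[
B(T,s)=\int_{\{t\,:\,t_j\ge-Tk_j\}}e^{-s\sum_jt_j}\,\widehat\Phi(t,s)\,dt .
\]
Let $s\to0$ and then $T\to\infty$. By Fourier inversion,
\[
\overline{B(f)}=(2\pi)^r\Phi(0,0)=(2\pi)^r\mu(0)\,\kappa\,\bar\zeta\;\overline{\Tr\tpi_\phi(f)} .
\]
We conclude by \eqref{eq:kappa}, \eqref{eq:mu} and $\gamma(s,\phi\otimes\phi^\vee)=\gamma(s,\Ad\phi)\gamma(s,R\phi)$.
\end{proof}

\begin{cor}\label{cor:weak}
For all $\chi$, $\phi\in\Phi_2(H,\chi)$ and $\sigma\in\Pi(\phi)$,
\[
d(\sigma)=\frac{|a_\sigma|}{|S_\phi|}\,|\gamma(0,\Ad\phi)| .
\]
\end{cor}
\begin{proof}
By Proposition \ref{prop:dirac}, Lemma \ref{lem:B} and \S\ref{sub:theta}, the distribution $f\mapsto f^H(1)$ is a linear combination, with constant coefficients $c_t$, of the translates of $B$ by finitely many elements $z_0z_t$. Here $z_0\in Z$ is fixed. This combination equals the right side of \eqref{eq:planch} on $\Cc(\tM,\chi)$. By continuity the equality holds on $\mathcal C(\tM,\chi)$.

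Apply it to a function $f$ localized at $\phi$ with $\Tr\tpi_\phi(f)\ne0$. The right side of \eqref{eq:planch} reduces to $D(\phi)\Tr\tpi_\phi(f)$. The central translates of $f$ are still localized at $\phi$, and $z_0z_t$ acts on $\pi_\phi$ by $\chi(z_0)\alpha(t)$. Proposition \ref{prop:residue} thus gives
\[
|D(\phi)|=C\,\Bigl|\sum_tc_t\alpha(t)\Bigr|\,2^{-r}\,|\gamma(0,\Ad\phi)| .
\]
By \eqref{eq:S} and \eqref{eq:D}, the required formula holds up to a constant factor. For the Steinberg representation, $|a_\sigma|=1$ by Theorem \ref{thm:arthur} and Conjecture \ref{conj} is known. So the factor is $1$.
\end{proof}

\section{Stable characters and formal degrees}

\subsection{The norm of a stable character}

\begin{lemma}\label{lem:norm}
If $\chi(-1)=-1$, the mean of $|a_\sigma|^2$ over $\Pi(\phi)$ is $1$.
\end{lemma}
\begin{proof}
Discrete series characters are orthonormal for the elliptic product. By Theorem \ref{thm:cusp} there is a constant $C$ such that, for all $\chi$ and $\phi$,
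\[
\frac1{e(\phi)}\sum_{\sigma\in\Pi(\phi)/c}|a_\sigma|^2=\|\Theta_\phi\|^2=C\,2^r .
\]
The Steinberg representation gives $C=1/2$ for odd $m$ and $C=1/4$ for even $m$. If $\chi(-1)=-1$, then $e(\phi)$ is $1$ or $2$ respectively, so the sum is $2^{r-1}$ in both cases. By Theorem \ref{thm:moeglin}(3), this is its number of terms.
\end{proof}

For $\sigma\in\Pi(\phi)$, let $f'_\sigma$ be the sum of pseudo-coefficients of the members of the $c$-orbit of $\sigma$. By Theorem \ref{thm:cusp}, there is a cuspidal function $f_\sigma$ on $\tM$ that transfers to $f'_\sigma$ on $H$ and to zero on all other endoscopic groups. We use the same notation over $\R$, for characters $\chi$ with $\chi(-1)=1$.

\begin{lemma}\label{lem:pseudo}
\begin{enumerate}
\item The trace of $f'_\sigma$ on any irreducible representation on which $Z$ acts by $\chi$ is an integer.
\item Let $\pi$ be an irreducible generic unitary $\theta$-stable representation of $M$ on which $Z$ acts by $\chi$, with a unitary extension $\tpi$. Then $|\Tr\tpi(f_\sigma)|$ equals $|a_\sigma|$ if $\pi\simeq\pi_\phi$, and $0$ otherwise.
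\end{enumerate}
\end{lemma}
\begin{proof}
An irreducible character is an integral combination of standard characters, and a pseudo-coefficient takes the value $0$ or $1$ on each of these. This gives (1).

If $\pi$ is not tempered, then it is equal to its standard module, because it is generic. So $\tpi$ is induced from a proper twisted parabolic subspace, and its trace vanishes on cuspidal functions. Suppose that $\pi$ is tempered and is not of the form $\pi_{\phi'}$ with $\phi'\in\Phi_2(H,\chi)$. Its twisted character is then orthogonal to all transfers from $H$, by Theorems \ref{thm:moeglin}(2) and \ref{thm:cusp}, so it vanishes on $f_\sigma$. Finally $\Tr\tpi_{\phi'}(f_\sigma)=\Theta_{\phi'}(f'_\sigma)$, which is $a_\sigma$ if $\phi'=\phi$ and $0$ otherwise.
\end{proof}

\subsection{Integrality of the coefficients}

\begin{prop}\label{prop:coeff}
One has $|a_\sigma|=1$ for every $\sigma\in\Pi_2(H,\chi)$.
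\end{prop}
\begin{proof}
By Theorem \ref{thm:arthur} we may assume that $\chi(-1)=-1$. By Lemma \ref{lem:norm} it suffices to show that $|a_\sigma|\ge1$ for every $\sigma$. We show that $|a_\sigma|^2$ is a nonzero integer. Put $e=1$ if $m$ is odd and $e=2$ if $m$ is even.

\emph{Global data.} Choose a totally real field $K$ with two places $v_1,v_2$ whose completions are $F$, and another finite place $v_0$. By weak approximation for the discriminant, choose a quasi-split general spin group $\dot H$ over $K$ that gives $H$ at $v_1$ and $v_2$ and has discrete series at the real places. For even $m$, we also require its discriminant character at $v_0$ to be unramified and nontrivial.

Consider the compact group of id\`eles
\[
\mathfrak o^\times\times\mathfrak o^\times\times\prod_{v\ne v_1,v_2}\{\pm1\},
\]
with the character equal to $\chi$ on the first two factors and trivial on the others. The group meets $K^\times$ in $\{\pm1\}$, where the character is trivial. So the character extends to a unitary Hecke character $\dot\chi$. At $v_1$ and $v_2$ it is an unramified twist of $\chi$. At every other place it satisfies $\dot\chi_v(-1)=1$.

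Let $S$ be a large finite set of places. We require it to contain $v_0,v_1,v_2$, the real places, the places of ramification of our data, and generators of the class group. For $v\in S$ choose $\sigma_v\in\Pi_2(\dot H_v,\dot\chi_v)$ as follows.
\begin{itemize}
\item At $v_1$ and $v_2$, it is an unramified twist of $\sigma$. Twisting does not change $|a_\sigma|$.
\item At $v_0$, its parameter is an irreducible representation of the Weil group. To obtain one, let $q_0$ be the order of the residue field. Induce a tame character of the unramified extension of degree $N$ that has order $q_0^n+1$ on the units and value $(-1)^m$ on a uniformizer of $K_{v_0}$, and twist by a square root of $\dot\chi_{v_0}$. The packet is a single $c$-orbit of supercuspidal representations \cite{Ar13,Mo}, and the corresponding representation of $M$ is supercuspidal.
\item At the remaining places it is arbitrary for the moment.
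\end{itemize}
Let $f$ and $f'$ be the products of the functions $f_{\sigma_v}$ and $f'_{\sigma_v}$ for $v\in S$ with the units of the spherical Hecke algebras outside $S$. At $v_0$ we take both functions in supercuspidal Bernstein components. This is possible because projecting to these components changes none of their traces.

\emph{Comparison of trace formulas.} We apply the stabilization of the twisted trace formula \cite[X.8.1]{MW} with central character $\dot\chi$. See \cite{GT} for this twisted space. It expresses the discrete part of the trace formula of $\tM$ as a combination of the stable discrete parts for the elliptic endoscopic data unramified outside $S$, with coefficients independent of $\dot\chi$.

A datum to which $f$ has nonzero transfer agrees with $\dot H$ at all places of $S$. It therefore has the same dual group as $\dot H$. It also has the same discriminant character, since $S$ generates the class group. So only $\dot H$ contributes.

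The function $f'_{\sigma_{v_0}}$ is cuspidal, and its regular orbital integrals are constant on stable classes, because the $c$-orbit of $\sigma_{v_0}$ is a whole packet. Its transfers to proper endoscopic groups vanish. Hence the stable and the ordinary discrete parts for $\dot H$ agree on $f'$. By the choice at $v_0$, only cuspidal representations contribute on either side. We obtain
\begin{equation}\label{eq:global}
e\sum_\Pi\Tr\widetilde\Pi(f)=\sum_\Sigma m(\Sigma)\Tr\Sigma(f').
\end{equation}
Here $\Pi$ runs over the $\theta$-stable cuspidal representations of $M$, with their natural unitary extensions. The $\Sigma$ are the cuspidal representations of $\dot H$, with multiplicities $m(\Sigma)$. On both, $Z$ acts by $\dot\chi$. The coefficient $e$ is the same as for $\dot\chi=1$, where it is the order of the outer automorphism group of the datum, as in \cite{Ar13}.

By the fundamental lemma, \eqref{eq:global} remains true for matching spherical functions outside $S$. Separating Hecke eigenvalues and using strong multiplicity one for $M$, we get for each $\Pi$
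\[
e\Tr\widetilde\Pi(f)=\sum_{\Sigma\mapsto\Pi}m(\Sigma)\Tr\Sigma(f'),
\]
where the sum is over the $\Sigma$ whose Satake parameters map to those of $\Pi$. Each term is an integer by Lemma \ref{lem:pseudo}(1). If $m$ is even, $c$ permutes the terms and preserves their values. It has no fixed point, by Lemma \ref{lem:sign}(2) at $v_1$. In both cases, therefore, $\Tr\widetilde\Pi(f)\in\Z$.

The components of $\Pi$ are generic and unitary. If $\Tr\widetilde\Pi(f)\ne0$, then Lemma \ref{lem:pseudo}(2), together with Theorem \ref{thm:arthur} at the places other than $v_1$ and $v_2$, gives
\[
|\Tr\widetilde\Pi(f)|=\prod_{v\in S}|a_{\sigma_v}|=|a_\sigma|^2 .
\]
It remains to choose the real components so that \eqref{eq:global} is not zero.

\emph{Nonvanishing.} The right side of \eqref{eq:global} is stable at the real places. So we may replace each real pseudo-coefficient by its average over the packet. Up to a unitary twist and a fixed nonzero factor, this average is the Euler--Poincar\'e function of an irreducible finite-dimensional representation $V$. Its orbital integrals vanish outside the elliptic semisimple classes. At such a class $\gamma$ they equal the character of $V$ at $\gamma$, times a factor independent of $V$ \cite[Theorem 5.1]{Ar89}.

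Since $f'$ is cuspidal at two places, the simple trace formula \cite[Theorem 7.1]{Ar88} applies. It writes the right side of \eqref{eq:global} as a sum of volumes times orbital integrals, over a finite set of elliptic classes of $\dot H(K)/Z(K)$. This set can be taken independent of the real components.

At one real place, let the highest weight of $V$ run through the multiples of a regular weight. For noncentral $\gamma$ the character of $V$ at $\gamma$ is $o(\dim V)$ \cite[\S1]{CC}. For even $m$ there is one nontrivial central class, and $f'_{\sigma_{v_1}}$ vanishes on it by Lemma \ref{lem:sign}(2) and the Plancherel formula. The identity contributes a fixed nonzero multiple of $\dim V$, because formal degrees are positive. So the sum is nonzero for large weights.
\end{proof}

\subsection{Formal degrees}

\begin{thm}\label{thm:main}
Let $H$ be a quasi-split general spin group of dimension $m\ge3$ over a $p$-adic field. For every unitary character $\chi$, every $\phi\in\Phi_2(H,\chi)$ and every $\sigma\in\Pi(\phi)$,
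\[
d(\sigma)=\frac{|\gamma(0,\Ad\phi)|}{|S_\phi|}.
\]
Moreover, the distribution $e(\phi)^{-1}\sum_{\sigma\in\Pi(\phi)}\Theta_\sigma$ is stable, and it transfers to the twisted character of a unitary extension of $\pi_\phi$.
\end{thm}
\begin{proof}
The formula follows from Corollary \ref{cor:weak} and Proposition \ref{prop:coeff}. By \eqref{eq:D}, the $a_\sigma$ for $\sigma\in\Pi(\phi)$ are then all equal to one number of absolute value $1$. Dividing $\tpi_\phi$ by this number gives the last assertion.
\end{proof}

\begin{cor}\label{cor:spin}
Let $\sigma\in\Pi(\phi)$, let $\ell$ be the length of its restriction to $\Spin(W)$, and let $\sigma'$ be a constituent of this restriction. For the measure attached to $\psi$ on $\Spin(W)$,
\[
d(\sigma')=\frac{2\,|\gamma(0,\Ad\phi)|}{\ell\,|S_\phi|}.
\]
Suppose that $m$ is odd. Let $S_{\bar\phi}$ be the centralizer of the image of $\phi$ in $\operatorname{PGSp}_N(\C)$, and let $\langle1,\sigma'\rangle$ be the multiplicity of $\sigma'$ in the restriction of $\bigoplus_{\sigma\in\Pi(\phi)}\sigma$. Then
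\[
d(\sigma')=\frac{\langle1,\sigma'\rangle}{|S_{\bar\phi}|}\,|\gamma(0,\Ad\phi)| ,
\]
which is the formula of \cite{HII} for $\Spin_{2n+1}$.
\end{cor}
\begin{proof}
The subgroup $Z\cdot\Spin(W)$ is normal and of finite index in $H$. Hence $\ell\,d(\sigma')=C\,d(\sigma)$ for a constant $C$ \cite[\S13]{GI}. The Steinberg representations of the two groups give $C=2$. This proves the first formula.

Let $m$ be odd. Let $X(\phi)$ be the group of characters $\mu$ with $\mu^2=1$ and $\phi\otimes\mu\simeq\phi$, and let $X(\sigma)$ be the subgroup of those with $\sigma\otimes(\mu\circ\nu)\simeq\sigma$. If $k$ is the multiplicity of $\sigma'$ in $\sigma$, Clifford theory gives $|X(\sigma)|=k\ell$. It also shows that the members of $\Pi(\phi)$ containing $\sigma'$ are the twists of $\sigma$ by $X(\phi)$. So
\[
\langle1,\sigma'\rangle=k\,\frac{|X(\phi)|}{|X(\sigma)|}=\frac{|X(\phi)|}{\ell}.
\]
The exact sequence $1\to S_\phi/\{\pm1\}\to S_{\bar\phi}\to X(\phi)\to1$ now turns the first formula into the second.
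\end{proof}

\end{document}
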